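\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\let\leq\leqslant
\let\geq\geqslant
\def\famW{\mathcal{W}}

\title{Coloring outerstring graphs without huge bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every outerstring graph with clique number $\omega$ and with no $K_{t,t}$ subgraph has chromatic number at most $\omega^{O(\log\log t)}$.
The bound is quasi-polynomial in $\omega$ even when $t$ is exponential in $\omega$.
For outerstring graphs, it replaces the number of vertices by $t$ in a bound of Fox and Pach, which cannot be done for general string graphs.
It follows from a local-to-global theorem: up to a factor polynomial in $\omega$ and $\log t$, the chromatic number is attained on a subgraph with $t^{O(1)}$ vertices.
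Whether outerstring graphs are polynomially $\chi$-bounded remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

A curve in the closed upper half-plane is \emph{grounded} if it meets the horizontal axis only at one of its endpoints, called its \emph{basepoint}.
An \emph{outerstring graph} is the intersection graph of a finite family of grounded curves.
We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$.
A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.
All logarithms are binary.

Rok and Walczak \cite{RW19} proved that outerstring graphs satisfy $\chi=2^{O(2^{\omega(\omega-1)/2})}$.
The main question left by their theorem is whether $\chi$ is bounded by a polynomial in $\omega$; see \cite{DKMW23}.
We do not settle this question.
We prove a bound that is a power of $\omega$ whose exponent grows only doubly logarithmically with the size of the largest balanced complete bipartite subgraph.

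\begin{theorem}
\label{thm:main}
There is a constant\/ $C$ such that for every\/ $t\geq 4$, every outerstring graph\/ $G$ with no\/ $K_{t,t}$ subgraph satisfies\/ $\chi(G)\leq\omega(G)^{C\log\log t}$.
\end{theorem}

Theorem~\ref{thm:main} is a consequence of the following statement, which says that large chromatic number is always witnessed by a small subgraph.

\begin{theorem}
\label{thm:local}
Let\/ $d\geq k\geq 2$, and let\/ $G$ be a\/ $d$-degenerate outerstring graph with\/ $\omega(G)\leq k$.
If every subgraph of\/ $G$ on at most\/ $300d^4$ vertices is\/ $\sigma$-colorable, then\/ $\chi(G)=O(k^{12}\log^2d)\cdot\sigma$.
\end{theorem}

\subsection*{Coloring grounded curves}

Polynomial bounds are known for several classes of grounded curves of a prescribed shape.
Davies and McCarty \cite{DM21} obtained a quadratic bound for circle graphs, which Davies \cite{Dav22} improved to the optimal $O(\omega\log\omega)$.
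Combined with a result of Krawczyk and Walczak \cite{KW17}, this gives $O(\omega^3\log\omega)$ for interval filament graphs.
Davies, Krawczyk, McCarty, and Walczak \cite{DKMW23} proved the bound $17\omega^4$ for grounded L-shapes and conjectured a polynomial bound for grounded segments.
In the other direction, there are interval filament graphs with $\chi=\binom{\omega+1}{2}$ \cite{KW17}.
Our results put no restriction on the shape of the curves or on the number of times two of them cross.

The proof builds on two ideas from this line of work.
One is the method of Davies and McCarty \cite{DM21}, who cut the baseline recursively at points called pillars, so that each part is affected by few earlier pillars.
The other is Felsner's on-line algorithm for partitioning up-growing orders into chains \cite{Fel97}, in the form given to it by Agarwal and Garg \cite{AG07}.
It was first applied to grounded curves in \cite{KW17}.
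We use the first idea to create the order structure needed for the second, and we extend the second so that it can color arbitrarily many vertices in one step.

\subsection*{Bicliques in string graphs}

A \emph{string graph} is an intersection graph of arbitrary curves in the plane.
We use two known results on string graphs.
\begin{enumerate}[label=(S\arabic*)]
\item\label{item:sparse} String graphs with no $K_{t,t}$ subgraph are $O(t\log t)$-degenerate.
This is due to Fox and Pach \cite{FP10,FP14}, with the separator theorem of Lee \cite{Lee17}.
\item\label{item:small} String graphs on at most $n$ vertices with clique number at most $k$, where $n\geq 4$ and $k\geq 2$, have chromatic number $(\log n)^{O(\log k)}$.
This is due to Fox and Pach \cite{FP14}.
\end{enumerate}
The bound of Theorem~\ref{thm:main} equals $(\log t)^{C\log\omega}$.
For outerstring graphs, it therefore replaces $n$ by $t$ in \ref{item:small}.
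It also improves the bound $\chi=O(t\log t)$ given by \ref{item:sparse} as soon as $t$ exceeds $\omega^{C'\log\log\omega}$ for a suitable constant $C'$.

Groundedness is essential here.
The string graphs constructed in \cite{KW17} from an on-line game with $r$ rounds are $r$-degenerate and, for fixed $\omega$, have chromatic number $\Omega((\log r)^{\omega-1})$.
So the exponent $O(\log\omega)$ is impossible for general string graphs.

\subsection*{Corollaries and limitations}

Theorem~\ref{thm:main} gives $\chi=\omega^{O(\log\omega)}$ whenever $\log t=\omega^{O(1)}$.
It also shows that outerstring graphs with $\chi=2^{\Omega(\omega)}$, if they exist, contain $K_{t,t}$ with $t=2^{2^{\Omega(\omega/\log\omega)}}$.

The bound extends, with $2C$ in place of $C$, to curves that cross a fixed line in exactly one point: take the product of the colorings obtained in the two half-planes.

By Theorem~\ref{thm:local}, any improvement of \ref{item:small} for outerstring graphs improves Theorem~\ref{thm:main}.
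For instance, if all $n$-vertex outerstring graphs have independent sets of size $n/\omega^{O(1)}$, then removing such sets greedily gives $\sigma=\omega^{O(1)}\log d$, and so $\chi=\omega^{O(1)}\log^3t$.
On the other hand, our method gives no bound in terms of $\omega$ alone, because Lemmas \ref{lem:crossing} and~\ref{lem:alternation} below depend on sparsity.

\section{Preliminaries}

From now on, $d\geq k\geq 2$ are integers and $G$ is a $d$-degenerate outerstring graph with $\omega(G)\leq k$.
In particular, any $m$ vertices of $G$ span at most $dm$ edges, and $G$ has no $K_{d+1,d+1}$ subgraph.
After a small perturbation, the basepoints of the curves are distinct (see \cite{RW19}).
We name the vertices $1,\ldots,n$ in the order of their basepoints.
The neighborhood of a vertex $v$ is denoted by $N(v)$.

A \emph{window} is a non-empty open interval $(i+\frac12,j+\frac12)$ with integers $0\leq i<j\leq n$.
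Windows are always divided at half-integer points.
Two sets of vertices $A$ and $B$ \emph{cross} if there are $a,a'\in A$ and $b,b'\in B$ with $a<b<a'<b'$ or $b<a<b'<a'$.
They \emph{touch} if they share a vertex or are joined by an edge.
A set is \emph{connected} if it induces a connected subgraph.
The following standard fact is all the geometry needed for Theorem~\ref{thm:local}.

\begin{lemma}
\label{lem:touch}
Any two connected sets that cross also touch.
\end{lemma}

\begin{proof}
The curves of $A$ contain an arc joining the basepoints of $a$ and $a'$, and the curves of $B$ contain an arc joining the basepoints of $b$ and $b'$.
These arcs lie in a half-plane and their endpoints alternate on its boundary, so they meet by the Jordan curve theorem.
\end{proof}

Let $L=73d^3$.

\begin{lemma}
\label{lem:crossing}
Let\/ $A_1,\ldots,A_L$ and\/ $B_1,\ldots,B_L$ be connected sets of size at most\/ $3$.
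Suppose that every vertex belongs to\/ $A_i$ for at most\/ $d+1$ indices\/ $i$ and to\/ $B_j$ for at most\/ $d+1$ indices\/ $j$.
Then some\/ $A_i$ does not cross some\/ $B_j$.
\end{lemma}

\begin{proof}
The union of all the sets has at most $6L$ vertices and spans at most $6dL$ edges.
A vertex makes $A_i$ and $B_j$ touch for at most $(d+1)^2$ pairs $(i,j)$, and an edge does so for at most $2(d+1)^2$ pairs.
Hence at most $(6+12d)(d+1)^2L\leq 72d^3L<L^2$ pairs touch.
Now apply Lemma~\ref{lem:touch}.
\end{proof}

Two vertices $s$ and $s'$ are \emph{nested} in a set $D$ if one of $N(s)\cap D$ and $N(s')\cap D$ contains the other.
They are then nested in every subset of $D$ as well.

\begin{lemma}
\label{lem:alternation}
Let\/ $s$ and\/ $s'$ be non-adjacent vertices outside a window\/ $J$.
Then\/ $J$ can be divided at no more than\/ $4d+2$ points into windows in each of which\/ $s$ and\/ $s'$ are nested.
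\end{lemma}

\begin{proof}
Choose the names so that $s<s'$ if the two vertices lie on the same side of $J$, and $s'<s$ otherwise.
Then $\{s,x\}$ crosses $\{s',y\}$ for all vertices $x<y$ in $J$.
If, in addition, $x\in N(s)\setminus N(s')$ and $y\in N(s')\setminus N(s)$, then Lemma~\ref{lem:touch} forces $x$ and $y$ to be adjacent.

Call a subwindow of $J$ \emph{mixed} if $s$ and $s'$ are not nested in it.
Given $2d+2$ disjoint mixed windows, we could pick a vertex of $N(s)\setminus N(s')$ from each of the first $d+1$ and a vertex of $N(s')\setminus N(s)$ from each of the last $d+1$.
These vertices would span a $K_{d+1,d+1}$, which is impossible.

Now scan $J$ from left to right.
Whenever the current window becomes mixed on reaching a vertex $v$, divide at $v-\frac12$ and $v+\frac12$, and start a new window.
This happens at most $2d+1$ times.
None of the resulting windows is mixed, because a window with one vertex never is.
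\end{proof}

\begin{lemma}
\label{lem:chains}
If any two non-adjacent vertices of a set\/ $Y$ are nested in a set\/ $D$, then\/ $Y$ can be partitioned into at most\/ $k$ parts, each consisting of vertices pairwise nested in\/ $D$.
\end{lemma}

\begin{proof}
Order the vertices $y\in Y$ by inclusion of the sets $N(y)\cap D$, using the order of the integers when two such sets are equal.
Every antichain of this partial order is a clique, so Dilworth's theorem \cite{Dil50} gives a partition into at most $k$ chains.
\end{proof}

\section{Proof}

\subsection*{Setup}

Since $G$ is $d$-degenerate, we can fix an orientation of $G$ in which every vertex has at most $d$ out-neighbors.
The \emph{anchors} of a vertex $v$ are $v$ itself and all its in-neighbors.
A vertex can have arbitrarily many anchors, but it is an anchor of at most $d+1$ vertices.
Let $I(v)$ be the smallest closed interval containing the anchors of $v$.
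For a half-integer $p$, the \emph{cut} at $p$ is the set $C(p)=\{v\colon p\in I(v)\}$.
Let $M=\lceil 100\log d\rceil$.

Most of this section is devoted to the following lemma.
It holds for every graph and orientation satisfying our standing assumptions, and so in particular for induced subgraphs of $G$ with the inherited orientation.

\begin{lemma}
\label{lem:main}
If every cut of\/ $G$ induces a\/ $\sigma$-colorable graph, where\/ $\sigma\geq 1$, then\/ $\chi(G)\leq 16Mk^6\sigma$.
\end{lemma}

The cuts of $G$ can be arbitrarily large.
However, each half of a cut has only small cuts of its own.

\begin{lemma}
\label{lem:cuts}
Let\/ $H$ be the oriented subgraph of\/ $G$ induced by the vertices of\/ $C(p)$ that lie on one side of\/ $p$.
Then every cut of\/ $H$ has at most\/ $300d^4$ vertices.
\end{lemma}

\begin{proof}
By symmetry, assume that $H$ lies to the left of $p$.
Suppose that the cut of $H$ at a point $q$ has at least $2L(d+1)$ vertices.
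For each of them, choose an edge of $H$ that enters it from the other side of $q$.
Every vertex belongs to at most $d+1$ of the chosen edges.
Hence we can find among them edges $a_1b_1,\ldots,a_{2L}b_{2L}$ with all $a_i<q$ and with $q<b_1<\cdots<b_{2L}<p$.

Since $b_i\in C(p)$, the vertex $b_i$ has an in-neighbor $c_i>p$ in $G$.
For $i\leq L<j$ we have $a_j<b_i<b_j<c_i$, so $\{b_i,c_i\}$ crosses $\{a_j,b_j\}$.
This contradicts Lemma~\ref{lem:crossing}.
Finally, $2L(d+1)\leq 300d^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas \ref{lem:cuts} and~\ref{lem:main}, each half of each cut of $G$ is $16Mk^6\sigma$-colorable.
So every cut of $G$ is $32Mk^6\sigma$-colorable.
A second application of Lemma~\ref{lem:main} gives $\chi(G)\leq 512M^2k^{12}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We can assume that $k=\omega(G)\geq 2$.
Since $k<2t$, \ref{item:sparse} provides $d=O(t\log t)$ such that $d\geq k$ and $G$ is $d$-degenerate.
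By \ref{item:small}, Theorem~\ref{thm:local} applies with
\[
\sigma=\bigl(\log(300d^4)\bigr)^{O(\log k)}=k^{O(\log\log t)}.
\]
The factor $O(k^{12}\log^2d)$ is also $k^{O(\log\log t)}$.
\end{proof}

The proof of Lemma~\ref{lem:main} has two parts.
First, we divide the vertices into \emph{batches}, each a subset of a cut or a single vertex, arranged in a binary tree.
We do it so that, as seen from any node, the batches of all but $O(\log d)$ ancestors behave like a partial order of width at most $k$ (Lemma~\ref{lem:tree}).
This splits $G$ into $2M\sigma$ induced subgraphs, each having a \emph{nested forest}.
Then we show that graphs with a nested forest are $8k^6$-colorable (Lemma~\ref{lem:forest}).

\subsection*{Splitting trees}

For a window $J$, let $U(J)=\{v\colon I(v)\subset J\}$.
A \emph{splitting tree} is a rooted binary tree of windows whose root is $(\frac12,n+\frac12)$.
Every inner node $J$ has a half-integer \emph{pillar} $p\in J$, and its children $J_1$ and $J_2$ are the two components of $J\setminus\{p\}$.
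The \emph{batch} of $J$ is $B(J)=U(J)\cap C(p)$.

The set $U(J)$ is the disjoint union of $B(J)$, $U(J_1)$, and $U(J_2)$.
No edge joins $U(J_1)$ and $U(J_2)$, because the head of such an edge would have anchors on both sides of $p$.

A splitting tree is \emph{complete} if $|U(J)|\leq 1$ for every leaf $J$.
In that case, we put $B(J)=U(J)$ for the leaves.
The batches of a complete splitting tree partition the vertices of $G$.
If an edge joins the batches of two distinct nodes, then one of these nodes is an ancestor of the other.
Throughout, ancestors and descendants are proper.

A set of vertices $T$ is \emph{tame} in a window $J$ if $T\cap J=\emptyset$ and any two non-adjacent vertices of $T$ are nested in $U(J)$.
A set that is tame in $J$ is tame in every subwindow of $J$.
A window is \emph{rich} for an inner node $K$ if at least $L$ vertices of $B(K)$ have an anchor in that window.

\begin{lemma}
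\label{lem:rich}
Let\/ $K$ and\/ $K'$ be distinct ancestors of a node\/ $J$ in a splitting tree.
Then\/ $J$ does not contain two disjoint windows each of which is rich for both\/ $K$ and\/ $K'$.
\end{lemma}

\begin{proof}
Assume that $K$ is an ancestor of $K'$, and let $p$ and $p'$ be their pillars.
By symmetry, assume that $J$ lies to the left of $p'$.
Suppose there are two such windows, $J_1$ to the left of $J_2$.

Take $L$ vertices $s\in B(K')$, each with an anchor $x\in J_1$.
Since $p'\in I(s)\subset K'$, each of them also has an anchor $x'\in K'$ to the right of $p'$.
Take $L$ vertices $r\in B(K)$, each with an anchor $y\in J_2$.
Each of them has anchors on both sides of $p$, whereas $K'$ lies on one side of $p$.
So each of them also has an anchor $y'\notin K'$.

We have $x<y<x'$ and $y'\notin[x,x']$.
Hence each of the connected sets $\{x,s,x'\}$ crosses each of the connected sets $\{y,r,y'\}$.
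These sets consist of anchors of $s$ and of $r$, respectively, so every vertex belongs to at most $d+1$ sets of either kind.
This contradicts Lemma~\ref{lem:crossing}.
\end{proof}

\begin{lemma}
\label{lem:divide}
Let\/ $J$ be a node of a splitting tree, $\famW$ a set of at most\/ $M$ ancestors of\/ $J$, and\/ $T$ a set tame in\/ $J$.
Then\/ $J$ can be divided into at most\/ $2^{M-1}$ windows\/ $J'$, each satisfying one of the following:
\begin{itemize}
\item $U(J')=\emptyset$;
\item the union of\/ $T$ and the batches of all but at most one of the nodes in\/ $\famW$ is tame in\/ $J'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T^*$ be the set of vertices of $T$ that have a neighbor in $U(J)$.
By Lemma~\ref{lem:chains}, $T^*$ is a union of at most $k$ sets, each having a common neighbor $u\in U(J)$.
All in-neighbors of $u$ lie in $J$, and $T\cap J=\emptyset$.
So each of these sets consists of out-neighbors of $u$, and $|T^*|\leq kd\leq d^2$.

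Scan $J$ from left to right, and close the current window as soon as it becomes rich for two members of $\famW$.
By Lemma~\ref{lem:rich}, each pair of members causes this at most once.
Thus $J$ is divided into at most $\binom{M}{2}+1\leq M^2$ windows.

Fix one of them, $J_0$.
Without its last vertex, $J_0$ is rich for at most one member of $\famW$.
Let $X$ be the union of the batches of the other members, and let $S$ be the set of vertices of $X$ that have an anchor in $J_0$.
The last vertex of $J_0$ is an anchor of at most $d+1$ vertices, so $|S|\leq M(L+d)$.
Therefore $|S\cup T^*|\leq q$, where $q=75Md^3$.

A vertex $s\in X\setminus S$ lies outside $J_0$.
It also has no neighbor $u\in U(J_0)$.
Indeed, $u$ is not an anchor of $s$ because $u\in J_0$, and $s$ is not an anchor of $u$ because $s\notin J_0$.
Consequently, all vertices of $(T\cup X)\setminus(S\cup T^*)$ lie outside $J_0$ and have no neighbors in $U(J_0)$.

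Divide $J_0$ immediately before and after each vertex of $S\cap J_0$.
This gives at most $3q$ windows.
A window $J'$ whose only vertex belongs to $S$ has $U(J')=\emptyset$, because $S$ is disjoint from $U(J)$.
Each of the other windows is disjoint from $T\cup X$.
Divide it further by applying Lemma~\ref{lem:alternation} to every non-adjacent pair of vertices in $S\cup T^*$.
This gives at most $\binom{q}{2}(4d+2)+1\leq 3dq^2$ windows, and $T\cup X$ is tame in each of them.

The total number of windows is at most $9M^2dq^3\leq 2^{22}M^5d^{10}$.
This is at most $2^{M-1}$, since $M\geq 100$ and $d^{10}\leq 2^{M/10}$.
\end{proof}

\begin{lemma}
\label{lem:tree}
There is a complete splitting tree whose nodes are labeled by\/ $1,\ldots,2M$ so that the following holds for every node\/ $J$ with\/ $U(J)\neq\emptyset$: the union of the batches of those ancestors of\/ $J$ that have the same label as\/ $J$ is tame in\/ $J$.
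\end{lemma}

\begin{proof}
We grow the tree from the root.
For each node $J$ with $U(J)\neq\emptyset$, we declare some of its ancestors \emph{wild} for $J$, so that the union of the batches of its other ancestors is tame in $J$.
We ensure that each such node has fewer than $2M$ wild ancestors, and at most $M$ if it is a leaf of the current tree.
This holds for the tree consisting only of the root.

Let $J$ be a current leaf with $|U(J)|\geq 2$.
Let $\famW$ be its set of wild ancestors, and let $T$ be the union of the batches of its other ancestors.
Divide $J$ as in Lemma~\ref{lem:divide}.
If this leaves $J$ undivided, divide it arbitrarily in two, which preserves the conclusion of that lemma.
Attach at $J$ a balanced binary tree whose leaves are the resulting windows.
Every path from $J$ down to a new leaf has at most $M-1$ inner nodes, counting $J$.

For a new inner node, declare wild the members of $\famW$ and its ancestors in the attached tree.
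These are fewer than $2M$ nodes, and the batches of the remaining ancestors form the tame set $T$.
For a new leaf $J'$ with $U(J')\neq\emptyset$, declare wild its ancestors in the attached tree and the member of $\famW$ omitted in Lemma~\ref{lem:divide}, if there is one.
These are at most $M$ nodes, and the required tameness is given by Lemma~\ref{lem:divide}.

The new leaves are shorter than $J$, so the process ends with a complete splitting tree.
Label its nodes from the root down, giving each node a label that none of its wild ancestors has.
\end{proof}

\subsection*{Nested forests}

Let $H$ be an induced subgraph of $G$.
Suppose its vertices are partitioned into independent sets $Z_x$, possibly empty, indexed by the nodes $x$ of a rooted forest.
Let $A_x$ be the union of the sets $Z_y$ over the ancestors $y$ of $x$.
Let $D_x$ be the union of $Z_x$ and the sets $Z_y$ over the descendants $y$ of $x$.
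We call this structure a \emph{nested forest} for $H$ if
\begin{itemize}
\item for every edge of $H$, there is a node $x$ such that the edge joins $Z_x$ and $A_x$;
\item for every node $x$, any two non-adjacent vertices of $A_x$ are nested in $D_x$.
\end{itemize}

When every set $Z_x$ has at most one vertex, Felsner's algorithm \cite{Fel97,AG07} can be adapted to color $H$ with $\binom{k+1}{2}$ colors.
For larger sets, the difficulty is that different vertices of $Z_x$ may require incompatible changes to the state of the algorithm.
We therefore run many copies of the algorithm on disjoint palettes and allow each copy to use only one color on $Z_x$.
This part of the proof does not depend on $d$.

\begin{lemma}
\label{lem:forest}
If\/ $H$ has a nested forest, then\/ $\chi(H)\leq 8k^6$.
\end{lemma}

\begin{proof}
We use $R=8k^4$ disjoint palettes, each of $m=\binom{k+1}{2}\leq k^2$ colors, and we color the sets $Z_x$ from the roots down.
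On reaching a node $x$, we have a proper coloring of $A_x$ and a \emph{state}, which consists of
\begin{itemize}
\item for each color $c$ used on $A_x$, a vertex of $A_x$ with color $c$, called the \emph{top} of $c$;
\item for each palette, a partition of it into sets $F_1,\ldots,F_k$ with $|F_i|=i$.
\end{itemize}
We put $F_0=\emptyset$.
Colors not used on $A_x$ have no top.
The state satisfies two conditions:
\begin{enumerate}[label=(\arabic*)]
\item\label{item:top} a vertex of $D_x$ that has a neighbor of color $c$ in $A_x$ is adjacent to the top of $c$;
\item\label{item:clique} in every palette and for every $i$, the tops of the colors in $F_i$ are pairwise adjacent.
\end{enumerate}
At a root there are no tops, and any partitions will do.

A vertex $v\in Z_x$ \emph{sees} a color if that color has a top adjacent to $v$.
A color $c\in F_i$ is \emph{admissible} for $v$ if $v$ does not see $c$ but sees every color in the set $F_{i-1}$ of the same palette.
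By \ref{item:clique} and $\omega(H)\leq k$, the vertex $v$ cannot see all colors in $F_k$.
Taking the least $i$ such that $v$ does not see all colors in $F_i$, we find that every palette contains a color admissible for $v$.

We claim that one color can be selected from each palette so that every $v\in Z_x$ has an admissible selected color.
Let $Y\subseteq A_x$ be the set of all tops, so that $|Y|\leq 8k^6$.
The colors admissible for $v$ depend only on $N(v)\cap Y$.
By Lemma~\ref{lem:chains}, $Y$ splits into at most $k$ parts, each linearly ordered by inclusion of neighborhoods in $D_x$.
A vertex $v\in Z_x$ is adjacent to a final segment of each part.
Hence there are at most $(8k^6+1)^k$ distinct sets $N(v)\cap Y$ with $v\in Z_x$.

Select one color from each palette uniformly and independently at random.
For a fixed $v$, the probability that no selected color is admissible is at most $(1-1/m)^R\leq e^{-8k^2}$.
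Since $8k^6+1\leq 9k^6<e^{6k}$, the probability that this happens for some $v\in Z_x$ is less than $e^{6k^2-8k^2}<1$.
This proves the claim.

Give every vertex of $Z_x$ an admissible selected color.
By \ref{item:top} and the independence of $Z_x$, the coloring of $A_x\cup Z_x$ is proper.

It remains to define the state for each child $y$ of $x$.
We start from the state at $x$ and treat each palette separately.
Let $c\in F_i$ be its selected color, and let $X$ be the set of vertices of $Z_x$ that received $c$.
If $X=\emptyset$, we change nothing.
Otherwise, $X$ together with the top of $c$, if there is one, is an independent subset of $A_y$.
Its vertices are therefore pairwise nested in $D_y$.
Let $z$ be one of them whose neighborhood in $D_y$ contains those of all the others.
If $z$ is the old top of $c$, we again change nothing.
If $z\in X$, we make $z$ the top of $c$ and replace $F_{i-1}$ and $F_i$ by
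\[
F'_{i-1}=F_i\setminus\{c\},\qquad F'_i=F_{i-1}\cup\{c\}.
\]
These sets have sizes $i-1$ and $i$.
Condition \ref{item:clique} is preserved because $c$ was admissible for $z$, so $z$ is adjacent to the tops of all colors in $F_{i-1}$.
Condition \ref{item:top} holds at $y$ by the choice of $z$ and the inclusion $D_y\subseteq D_x$.

Every edge of $H$ joins $Z_x$ and $A_x$ for some node $x$, so the final coloring is proper.
It uses at most $Rm\leq 8k^6$ colors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take the labeled splitting tree provided by Lemma~\ref{lem:tree}.
Every batch is contained in a cut or has at most one vertex, so it can be partitioned into independent sets $B_1(J),\ldots,B_\sigma(J)$.

Fix a label $\lambda$ and an index $j\in\{1,\ldots,\sigma\}$.
The nodes $J$ with label $\lambda$ and with $U(J)\neq\emptyset$ form a rooted forest under the ancestor relation.
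Put $Z_J=B_j(J)$ for these nodes, and let $H_{\lambda,j}$ be the subgraph of $G$ induced by the union of the sets $Z_J$.
Every edge of $H_{\lambda,j}$ joins the set of some node to the set of one of its ancestors.
Moreover, $D_J\subseteq U(J)$, and $A_J$ is tame in $J$ by Lemma~\ref{lem:tree}.
So this is a nested forest, and $\chi(H_{\lambda,j})\leq 8k^6$ by Lemma~\ref{lem:forest}.

The $2M\sigma$ graphs $H_{\lambda,j}$ cover all vertices of $G$.
Coloring them with disjoint sets of colors gives $\chi(G)\leq 16Mk^6\sigma$.
\end{proof}

\end{document}
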